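\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\D}{\,\mathrm d}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\law}{\overset{\rm law}{=}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short path from Ewens measures\\ to the confluent hypergeometric kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourgade, Nikeghbali and Rouault proved that, under the generalized Ewens measure on the unitary group, the correlation kernel of the eigenvalues converges at the singularity to a confluent hypergeometric kernel. We give a short self-contained proof for all complex parameters with $\Re\delta>-1/2$. Leibniz's rule produces the only polynomial that is needed, already expanded at the singularity. Its norm is read off the kernel, and one limit gives the result both on and off the diagonal. No identity between hypergeometric functions is used. We also recover the splitting and sampling formulas of the same authors from a triangular factorization, valid at once over the reals, the complex numbers and the quaternions.
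\end{abstract}

\section{Introduction}

Throughout, $\KK$ is one of $\RR,\CC,\HH$, the unitary group of $\KK^n$ is written $U(n,\KK)$, and $\TT$ is the unit circle. Powers and logarithms take their principal values, and $(x)_k=x(x+1)\cdots(x+k-1)$.

For a Haar distributed $U\in U(n,\CC)$, the variable $\det(\Id-U)$ is a product of $n$ independent factors (\cite{BHNY}, see also \cite{Ner}). In \cite{BNR}, Bourgade, Nikeghbali and Rouault extend this fact to groups containing enough reflections. It leads them to an analogue of the Ewens measure: for $\delta=a+\I b$, the Haar measure is biased by the product, over the eigenvalues, of
\begin{equation}\label{weight}
w(z)=(1-z)^{\bar\delta}(1-\bar z)^{\delta}.
\end{equation}
On $U(n,\CC)$, with $a>-1/2$, this is the \emph{circular Jacobi ensemble}. Its eigenvalues form a determinantal process. The main theorem of \cite{BNR} (Theorem 5 there) identifies the limit of the kernel at distance $1/n$ from the singular point $z=1$. It is the confluent hypergeometric kernel, which Borodin and Olshanski \cite{BO} had found on the real line.

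The direct proof in \cite{BNR} takes from \cite{Askey,BC} the explicit orthogonal polynomials of $w$ and their norms (see also \cite{Ranga}). It applies two transformation formulas and a differentiation formula for ${}_2F_1$, computes four limits, uses Kummer's formula, and treats the diagonal separately. A second proof of the convergence of correlations rests on \cite{BO}. The derivation by Forrester, Li and Trinh \cite{FLT}, which also gives correction terms, starts from the explicit Routh--Romanovski polynomials and their norms. Simanek \cite{Simanek} and Gorbunov \cite{Gor} use the result of \cite{BNR} as an input, for a universality theorem and for an integral representation respectively. On the real line, Eichinger, Luki\'c and Woracek \cite{ELW} obtain such limits for much more general measures, through the theory of de Branges spaces.

\medskip
\textbf{Question 1.} Can the limit kernel be obtained without quoting the orthogonal polynomials or their norms, and without transforming any hypergeometric function?
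\medskip

We shall obtain it in three steps.
\begin{enumerate}
\item The $n$-th derivative of $(z-1)^nw$ has $n$ consecutive vanishing Fourier coefficients. Divided by $w$, it is a polynomial in $z^{-1}-1$, and it determines the kernel up to a constant $h_n$.
\item This expression gives $K_n(1,1)=nh_n/(1+2a)$, while $K_{n+1}(1,1)-K_n(1,1)=h_n$. These two relations determine $h_n$.
\item After rescaling, the polynomial converges term by term to the series which appears in the theorem.
\end{enumerate}
The first step uses the classical argument of Rodrigues; for Jacobi polynomials with general parameters on loops, see Kuijlaars, Mart\'{\i}nez-Finkelshtein and Orive \cite{KMO}. The Christoffel--Darboux identity and the termwise limit are classical too, and we share them with \cite{BNR}. All three are proved below. The simplification comes from combining them with the second step: the polynomial never has to be rewritten, and the only integral to be evaluated is the total mass of $w$.

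The splitting of the determinant is obtained in \cite{BNR} by an induction on the dimension, which is carried out a second time for the symplectic group.

\medskip
\textbf{Question 2.} Is there one matrix identity behind this splitting, for all three fields?
\medskip

There is: a telescoping sum writes $\Id-U$ as a lower triangular matrix times an upper triangular one. The device comes from numerical linear algebra, where it is known for Householder matrices as the WY representation \cite{BVL}; for its link with the LU factorization see \cite{Ballard}.

Section \ref{Gen} answers Question 2 and recovers the splitting and sampling formulas (Theorem \ref{thm:ewens}). Section \ref{Hyper}, which can be read on its own, answers Question 1 and proves the main theorem (Theorem \ref{thm:kernel}). The total mass of $w$ is computed in the Appendix.

\section{Reflections and the generalized Ewens measure}\label{Gen}

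\subsection{Reflections}

We number the canonical basis of $\KK^n$ as $e_0,\dots,e_{n-1}$, and scalars act on the right. A \emph{reflection} is a unitary $R$ such that $\Id-R$ has rank at most one. For a unit vector $x\neq e_k$, put
\[
r_k(x)=\Id-(e_k-x)(1-x^*e_k)^{-1}(e_k-x)^*,
\]
and put $r_k(e_k)=\Id$. For $x\ne e_k$, this matrix fixes the hyperplane $(e_k-x)^\perp$ pointwise and sends $e_k$ to $x$. It is unitary, since the unit vectors $e_k$ and $x$ have the same scalar products with that hyperplane. It is the only reflection sending $e_k$ to $x$, since the fixed hyperplane of such a reflection is orthogonal to $e_k-x$.

The following definitions are those of \cite{BNR}. Let $\mathcal G$ be a closed subgroup of $U(n,\KK)$, let $\mathcal H_k$ be its subgroup fixing $e_j$ for all $j<k$, and let $\mathcal R_k$ be the set of reflections in $\mathcal H_k$. Haar probability measures are denoted by $\mu$. The group satisfies \emph{condition} (R) if $\mathcal R_ke_k=\mathcal H_ke_k$ for all $k<n$. Probability measures $\nu_k$ on $\mathcal H_k$, $0\le k<n$, are \emph{coherent} if $He_k$ has the same law under $\nu_k$ as under $\mu_{\mathcal H_k}$.

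\subsection{A triangular factorization}

For $\KK=\HH$, determinants and eigenvalues refer to the complex matrix obtained by replacing each entry by its usual $2\times2$ representation. Scalars count as $1\times1$ matrices. Thus $\det(1-\gamma)$ is $1-\gamma$ over $\RR$ or $\CC$, and $|1-\gamma|^2$ over $\HH$.

For a contraction $A$, let $W(A)$ be the product of $w(\lambda)$ over its eigenvalues, where $w(1)=0$ if $\delta\ne0$ and $w\equiv1$ if $\delta=0$. This fixes the branch of $\det(\Id-A)^{\bar\delta}\det(\Id-\bar A)^\delta$.

\begin{lemma}\label{lem:LU}
Let $G=R_0\cdots R_{n-1}$ with $R_k\in\mathcal R_k$, and let $\gamma_k=(R_k)_{kk}$. Then
\[
\det(\Id-G)=\prod_{k=0}^{n-1}\det(1-\gamma_k),\qquad W(G)=\prod_{k=0}^{n-1}W(\gamma_k).
\]
\end{lemma}

\begin{proof}
Write $\Id-R_k=u_kv_k^*$, with $u_k,v_k$ in the span of $e_k,\dots,e_{n-1}$. Then
\[
\Id-G=\sum_k(\Id-R_k)R_{k+1}\cdots R_{n-1}=LV,
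\]
where $L$ has columns $u_k$ and $V$ has rows $v_k^*R_{k+1}\cdots R_{n-1}$. For $j\le k$ we have $V_{kj}=v_k^*e_j$. So $L$ is lower triangular, $V$ is upper triangular, and $L_{kk}V_{kk}=1-\gamma_k$. This proves the first identity.

The second follows from it if some $\gamma_k$ equals $1$. It also follows if $\KK=\HH$, because the spectrum is then invariant under conjugation and $W(A)=|\det(\Id-A)|^{2a}$. In the remaining cases we work in $U(n,\CC)$ and write $R_k=r_k(x_k)$. The difference
\[
\sum_\lambda\log(1-\lambda)-\sum_k\log(1-\gamma_k),
\]
where $\lambda$ runs over the eigenvalues of $G$, lies in $2\pi\I\mathbb Z$ and is continuous in $(x_0,\dots,x_{n-1})$. Each $x_k$ ranges over a complex unit sphere with the point $e_k$ removed, which is connected. The difference vanishes when $x_k=-e_k$ for all $k$, hence everywhere.
\end{proof}

\subsection{The splitting and sampling formulas}

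\begin{theorem}[{\cite[Theorems 1--3]{BNR}}]\label{thm:ewens}
Let $(\nu_k)$ be coherent, let $H_k\sim\nu_k$ be independent, and let $G\sim\mu_{\mathcal G}$.
\begin{enumerate}
\item We have $G\law H_0\cdots H_{n-1}$.
\item Under condition {\rm(R)}, $\det(\Id-G)\law\prod_k\det\big(1-(H_k)_{kk}\big)$.
\item Assume that $\nu_k(\mathcal R_k)=1$ for all $k$ and that $0<\mathbb E\,W(G)<\infty$. Let $\mu^{(\delta)}_{\mathcal G}$ and $\nu_k^{(\delta)}$ be the probability measures proportional to $W(g)\mu_{\mathcal G}(\mathrm dg)$ and $W(g_{kk})\nu_k(\mathrm dg)$. Then
\[
\mu^{(\delta)}_{\mathcal G}=\nu_0^{(\delta)}\star\dots\star\nu_{n-1}^{(\delta)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1) For $g\in\mathcal H_k$, the translate $g\mu_{\mathcal H_{k+1}}$ depends only on the coset $g\mathcal H_{k+1}$, that is, on $ge_k$. Hence $\nu_k\star\mu_{\mathcal H_{k+1}}=\mu_{\mathcal H_k}\star\mu_{\mathcal H_{k+1}}=\mu_{\mathcal H_k}$. Iterate, starting from $\mathcal H_n=\{\Id\}$.

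2) By (R) and uniqueness, $r_k(H_ke_k)$ belongs to $\mathcal R_k$. It has the same $k$-th column as $H_k$, so the laws of these reflections are coherent. Apply 1) and Lemma \ref{lem:LU} to them.

3) For bounded measurable $f$, part 1) and Lemma \ref{lem:LU} give
\[
\mathbb E\big[f(G)W(G)\big]=\mathbb E\Big[f(H_0\cdots H_{n-1})\prod_kW\big((H_k)_{kk}\big)\Big].
\]
The case $f=1$ shows that each factor has a positive finite mean. Dividing by this case gives the result.
\end{proof}

For $\mathcal G=U(n,\HH)$, part 2 is the splitting formula for the symplectic group.

\section{The confluent hypergeometric kernel}\label{Hyper}

In this section $\delta=a+\I b$ with $a>-1/2$, and
\[
c=1+\delta+\bar\delta>0.
\]
For $0<|\theta|\le\pi$, the weight (\ref{weight}) is $w(\E^{\I\theta})=|2\sin\frac\theta2|^{2a}\,\E^{-b(\pi\sgn\theta-\theta)}$. Its total mass is (see the Appendix)
\begin{equation}\label{mass}
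Z=\int_{0}^{2\pi}w(\E^{\I\theta})\D\theta=\frac{2\pi\,\Gamma(c)}{|\Gamma(1+\delta)|^2}.
\end{equation}
Orthogonality and norms refer to the probability measure $Z^{-1}w(\E^{\I\theta})\D\theta$. Let $\mathcal P_n$ be the space of polynomials of degree less than $n$, and let $(\varphi_\ell)$ be an orthonormal basis of it. The kernels
\[
K_n(z,\zeta)=\sum_{\ell=0}^{n-1}\overline{\varphi_\ell(z)}\varphi_\ell(\zeta),\qquad
\widetilde K_n(z,\zeta)=Z^{-1}\sqrt{w(z)w(\zeta)}\,K_n(z,\zeta)
\]
do not depend on the basis.

The eigenangles of the circular Jacobi ensemble have a density proportional to $\prod_jw(\E^{\I\theta_j})\prod_{j<k}|\E^{\I\theta_j}-\E^{\I\theta_k}|^2$. As for every density of this form (see \cite[Chapter 5]{For}), the correlation functions with respect to $\mathrm d\theta$ are
\begin{equation}\label{corr}
\rho_{n,m}(z_1,\dots,z_m)=\det\big(\widetilde K_n(z_i,z_j)\big)_{1\le i,j\le m}.
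\end{equation}

\subsection{The weight and its derivatives}

For $n\ge1$, set
\begin{equation}\label{defq}
q_n(z)=\sum_{k=0}^n\binom nk\frac{(\delta)_k}{(c)_k}\,(z^{-1}-1)^k.
\end{equation}

\begin{lemma}\label{lem:gap}
With $z=\E^{\I\theta}$, we have $\int_0^{2\pi}z^jq_n(z)w(z)\D\theta=0$ for $1\le j\le n$.
\end{lemma}

\begin{proof}
On $\TT\setminus\{1\}$ we have $w(z)=(1-z)^{c-1}(-z)^{-\delta}$. The function
\[
g(z)=(-1)^n(1-z)^{n+c-1}(-z)^{-\delta}
\]
is holomorphic off $[0,\infty)$. Leibniz's rule gives, on $\TT\setminus\{1\}$,
\[
g^{(n)}(z)=\sum_{k=0}^n\binom nk\frac{(c)_n}{(c)_k}(1-z)^{k+c-1}\,(\delta)_k(-z)^{-\delta-k}=(c)_n\,q_n(z)w(z).
\]
Our integral is therefore a multiple of $\int_\TT z^{j-1}g^{(n)}(z)\D z$. Integrate by parts $n$ times. The boundary terms at $z=1$ vanish, because $g^{(m)}(z)=O(|1-z|^c)$ for $m<n$. The remaining integral vanishes, because the $n$-th derivative of $z^{j-1}$ is zero.
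\end{proof}

\subsection{The kernel for finite $n$}

Let $\psi_n(\theta)=\E^{\I\theta/2}q_n(\E^{\I\theta/n})$. For an entire function $f$ and real $\theta,\tau$, we write
\begin{equation}\label{bracket}
[f](\theta,\tau)=\frac{\Im\big(f(\theta)\overline{f(\tau)}\big)}{\theta-\tau}
=\Im\Big(\overline{f(\tau)}\int_0^1f'\big(\tau+t(\theta-\tau)\big)\D t\Big).
\end{equation}
The last expression defines $[f]$ on the diagonal as well.

\begin{lemma}\label{lem:exact}
Let $s=(\theta-\tau)/(2n)\in(-\pi,\pi)$, and read $s/\sin s$ as $1$ when $s=0$. Then
\begin{equation}\label{exact}
\E^{\I(n-1)s}K_n(\E^{\I\theta/n},\E^{\I\tau/n})=2nh_n\,\frac{s}{\sin s}\,[\psi_n](\theta,\tau),
\end{equation}
where $h_n=(c)_n/n!$.
\end{lemma}

\begin{proof}
On $\TT$, the functions $z^nq_n$ and $\overline{q_n}$ belong to $\mathcal P_{n+1}$, and both equal $1$ at $z=1$. By Lemma \ref{lem:gap}, the first is orthogonal to $\mathcal P_n$ and the second to $z\mathcal P_n$. Put $h_n=\|q_n\|^{-2}$ for the moment. Multiplication by $z$ is an isometry, so these two orthogonal decompositions of $\mathcal P_{n+1}$ give, for $z,\zeta\in\TT$,
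\begin{equation}\label{two}
\begin{aligned}
K_{n+1}(z,\zeta)&=K_n(z,\zeta)+h_n(\bar z\zeta)^n\,\overline{q_n(z)}q_n(\zeta)\\
&=\bar z\zeta\,K_n(z,\zeta)+h_n\,q_n(z)\overline{q_n(\zeta)}.
\end{aligned}
\end{equation}
Take $z=\E^{\I\theta/n}$ and $\zeta=\E^{\I\tau/n}$, so that $\bar z\zeta=\E^{-2\I s}$. Subtracting the two lines,
\[
2\I\,\E^{-\I s}\sin s\;K_n(z,\zeta)=2\I\,\E^{-\I ns}h_n\Im\big(\psi_n(\theta)\overline{\psi_n(\tau)}\big).
\]
This is (\ref{exact}), the case $s=0$ following by continuity.

To find $h_n$, evaluate at $z=\zeta=1$. By (\ref{defq}), $\psi_n(0)=1$ and $\Im\psi_n'(0)=\frac12-\frac ac=\frac1{2c}$. So (\ref{exact}) and (\ref{two}) become
\[
K_n(1,1)=nh_n/c,\qquad K_{n+1}(1,1)=K_n(1,1)+h_n.
\]
Hence $(n+1)h_{n+1}=(n+c)h_n$, and $h_1=c$ because $K_1=1$. Thus $h_n=(c)_n/n!$.
\end{proof}

\begin{remark}
Up to a constant, $z^nq_n$ is Askey's polynomial \cite{Askey}. It is also the Jacobi polynomial with parameters $(c-1,-\delta-n)$ at $2z-1$, so Lemma \ref{lem:gap} is a complex-parameter form of the loop orthogonality in \cite[Theorem 5.1]{KMO}. The comparison (\ref{two}) is a standard proof of the Christoffel--Darboux formula, for which see \cite[Section 2.2]{Simon}.
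\end{remark}

\subsection{The limit at the singularity}

Recall that ${}_1F_1(\alpha;c;x)=\sum_{k\ge0}\frac{(\alpha)_k}{(c)_k}\frac{x^k}{k!}$, and set
\[
\psi(\theta)=\E^{\I\theta/2}\,{}_1F_1(\delta;c;-\I\theta),\qquad
w_\infty(\theta)=|\theta|^{2a}\E^{-\pi b\sgn\theta},\qquad
P=\sqrt{w_\infty}\;\psi.
\]
We can now prove the main theorem of \cite{BNR}. A few misprints in its original statement are corrected; they are listed in Remark \ref{rem:misprints}.

\begin{theorem}[{\cite[Theorem 5]{BNR}}]\label{thm:kernel}
Assume $\Re\delta>-1/2$.
\begin{enumerate}
\item Uniformly on compact subsets of $(\RR\setminus\{0\})^2$, and of $\RR^2$ if $a>0$ or $\delta=0$,
\begin{equation}\label{cvK}
\lim_n\ \E^{\I(\theta-\tau)/2}\,n^{-1}\widetilde K_n(\E^{\I\theta/n},\E^{\I\tau/n})=\widetilde K_\infty(\theta,\tau).
\end{equation}
Here, for $\theta\neq\tau$,
\begin{equation}\label{off}
\widetilde K_\infty(\theta,\tau)=\frac{|\Gamma(1+\delta)|^2}{2\I\pi\,\Gamma(c)^2}\;
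\frac{P(\theta)\overline{P(\tau)}-\overline{P(\theta)}P(\tau)}{\theta-\tau},
\end{equation}
and on the diagonal
\begin{multline}\label{diag}
\widetilde K_\infty(\theta,\theta)=\frac{|\Gamma(1+\delta)|^2}{2\pi\,\Gamma(c)^2}\,w_\infty(\theta)\\
\times\Re\Big[{}_1F_1(\delta;c;-\I\theta)\Big({}_1F_1(\bar\delta;c;\I\theta)-\frac{2\bar\delta}{c}\,{}_1F_1(\bar\delta+1;c+1;\I\theta)\Big)\Big].
\end{multline}
\item For every $m\ge1$, with the same uniformity,
\begin{equation}\label{cvrho}
\lim_n\ n^{-m}\rho_{n,m}(\E^{\I\theta_1/n},\dots,\E^{\I\theta_m/n})=\det\big(\widetilde K_\infty(\theta_i,\theta_j)\big)_{1\le i,j\le m}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
1) On a complex disc $|\theta|\le M$, the quantity $\binom nk(\E^{-\I\theta/n}-1)^k$ tends uniformly to $(-\I\theta)^k/k!$. It is bounded by $\E^{Mk}/k!$, since $n(\E^{M/n}-1)\le\E^M$. By dominated convergence in (\ref{defq}), $\psi_n\to\psi$ locally uniformly on $\CC$. The derivatives then converge too, so $[\psi_n]\to[\psi]$ locally uniformly on $\RR^2$ by (\ref{bracket}). Euler's limit formula for $\Gamma$ reads $nh_n\sim n^c/\Gamma(c)$. Lemma \ref{lem:exact} therefore gives
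\begin{equation}\label{bare}
\E^{\I(\theta-\tau)/2}\,n^{-c}K_n(\E^{\I\theta/n},\E^{\I\tau/n})\longrightarrow\frac2{\Gamma(c)}\,[\psi](\theta,\tau)
\end{equation}
locally uniformly on $\RR^2$.

Moreover $n^{c-1}w(\E^{\I\theta/n})\to w_\infty(\theta)$ locally uniformly on $\RR\setminus\{0\}$, and on $\RR$ if $a>0$ or $\delta=0$. In view of (\ref{mass}), this proves (\ref{cvK}) with
\[
\widetilde K_\infty(\theta,\tau)=\frac{|\Gamma(1+\delta)|^2}{\pi\,\Gamma(c)^2}\sqrt{w_\infty(\theta)w_\infty(\tau)}\;[\psi](\theta,\tau).
\]
For $\theta\ne\tau$ this is (\ref{off}). For $\theta=\tau$ it is (\ref{diag}), because $[\psi](\theta,\theta)=\Im\big(\overline{\psi(\theta)}\psi'(\theta)\big)$ and, differentiating the series term by term,
\[
\psi'(\theta)=\frac\I2\,\E^{\I\theta/2}\Big({}_1F_1(\delta;c;-\I\theta)-\frac{2\delta}c\,{}_1F_1(\delta+1;c+1;-\I\theta)\Big).
\]

2) The factors $\E^{\I(\theta_i-\theta_j)/2}$ amount to a conjugation by a diagonal matrix, which leaves the determinant (\ref{corr}) unchanged. So (\ref{cvrho}) follows from (\ref{cvK}).
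\end{proof}

\begin{remark}\label{rem:misprints}
The statement in the arXiv version of \cite{BNR} differs from the above in four places.
\begin{enumerate}
\item The phase in (\ref{cvK}) is omitted, as noted in \cite{Gor}. It is needed already for $\delta=0$, where $K_n$ is a geometric sum.
\item The exponent $-\frac{\pi b}2\sgn\theta$ in $P$ is printed as $-\frac\pi4(\delta-\bar\delta)\sgn\theta$, without a division by $\I$. The limit of the weight computed in the proof in \cite{BNR} agrees with ours.
\item The factors $\E^{-\pi b\sgn\theta}$ and $\bar\delta/c$ are missing from (\ref{diag}). Without the latter, the density for $\delta=0$ would be negative near the origin.
\item The factor $n^{-m}$ in (\ref{cvrho}) is printed as $n^m$.
\end{enumerate}
\end{remark}

\begin{remark}
\begin{enumerate}
\item The limit (\ref{bare}) holds on the axes for every admissible $\delta$, even when the weight is infinite or discontinuous at $1$. In particular $n^{-c}K_n(1,1)\to1/\Gamma(c+1)$.
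\item The substitution $\theta=-2/x$ turns $P$ into the function $\widetilde P(x)$ used in \cite{BNR} to write the Borodin--Olshanski kernel, with the same correction of the exponent.
\item For $\delta=0$ we have $q_n=1$ and $\psi(\theta)=\E^{\I\theta/2}$, and (\ref{off}) is the sine kernel $\sin(\frac{\theta-\tau}2)/(\pi(\theta-\tau))$.
\end{enumerate}
\end{remark}

\section{Appendix: The total mass of the weight}

Formula (\ref{mass}) is Cauchy's beta integral. For completeness we include a classical proof. With $x=\cot(\theta/2)$ we have $1-\E^{\I\theta}=2/(1+\I x)$ and $|\mathrm d\theta|=2\D x/(1+x^2)$. Since $w(z)=|(1-z)^{\bar\delta}|^2$,
\[
Z=2^c\int_\RR\big|(1+\I x)^{-1-\bar\delta}\big|^2\D x.
\]
Now
\[
\Gamma(1+\bar\delta)\,(1+\I x)^{-1-\bar\delta}=\int_0^\infty t^{\bar\delta}\E^{-t}\,\E^{-\I xt}\D t,
\]
and $t^{\bar\delta}\E^{-t}$ is integrable and square integrable on $(0,\infty)$ because $a>-1/2$. By Plancherel's theorem,
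\[
|\Gamma(1+\delta)|^2\,Z=2^c\cdot2\pi\int_0^\infty t^{c-1}\E^{-2t}\D t=2\pi\,\Gamma(c).
\]

\begin{thebibliography}{99}

\bibitem{Askey} R. Askey, Discussion of Szeg\H{o}'s paper ``Beitr\"age zur Theorie der Toeplitzschen Formen'', in \emph{G\'abor Szeg\H{o}: Collected Papers}, Vol.~1, Birkh\"auser, 1982, 303--305.

\bibitem{Ballard} G. Ballard, J. Demmel, L. Grigori, M. Jacquelin, N. Knight and H.~D. Nguyen, Reconstructing Householder vectors from Tall-Skinny QR, \emph{J. Parallel Distrib. Comput.} 85 (2015), 3--31.

\bibitem{BC} E.~L. Basor and Y. Chen, Toeplitz determinants from compatibility conditions, \emph{Ramanujan J.} 16 (2008), 25--40.

\bibitem{BVL} C. Bischof and C. Van Loan, The WY representation for products of Householder matrices, \emph{SIAM J. Sci. Statist. Comput.} 8 (1987), s2--s13.

\bibitem{BO} A. Borodin and G. Olshanski, Infinite random matrices and ergodic measures, \emph{Comm. Math. Phys.} 223 (2001), 87--123.

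\bibitem{BHNY} P. Bourgade, C. Hughes, A. Nikeghbali and M. Yor, The characteristic polynomial of a random unitary matrix: a probabilistic approach, \emph{Duke Math. J.} 145 (2008), 45--69.

\bibitem{BNR} P. Bourgade, A. Nikeghbali and A. Rouault, Ewens measures on compact groups and hypergeometric kernels, \emph{S\'eminaire de Probabilit\'es XLIII}, Lecture Notes in Math. 2006, Springer, 2011, 351--377; arXiv:0712.0848.

\bibitem{ELW} B. Eichinger, M. Luki\'c and H. Woracek, Necessary and sufficient conditions for universality limits, arXiv:2409.18045.

\bibitem{For} P.~J. Forrester, \emph{Log-Gases and Random Matrices}, Princeton University Press, 2010.

\bibitem{FLT} P.~J. Forrester, S.-H. Li and A.~K. Trinh, Asymptotic correlations with corrections for the circular Jacobi $\beta$-ensemble, arXiv:2008.13124.

\bibitem{Gor} S.~M. Gorbunov, Unitary transform diagonalizing the confluent hypergeometric kernel, arXiv:2504.09732.

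\bibitem{KMO} A.~B.~J. Kuijlaars, A. Mart\'{\i}nez-Finkelshtein and R. Orive, Orthogonality of Jacobi polynomials with general parameters, \emph{Electron. Trans. Numer. Anal.} 19 (2005), 1--17; arXiv:math/0301037.

\bibitem{Ner} Yu.~A. Neretin, Hua-type integrals over unitary groups and over projective limits of unitary groups, \emph{Duke Math. J.} 114 (2002), 239--266.

\bibitem{Simanek} B. Simanek, Two universality results for polynomial reproducing kernels, arXiv:1605.09335.

\bibitem{Simon} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1: Classical Theory}, American Mathematical Society, 2005.

\bibitem{Ranga} A. Sri Ranga, Szeg\H{o} polynomials from hypergeometric functions, \emph{Proc. Amer. Math. Soc.} 138 (2010), 4259--4270.

\end{thebibliography}

\end{document}
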